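\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\def\zz{\mathbb Z}
\def\nn{\mathbb N}
\def\rr{\mathbb R}
\def\cc{\mathbb C}
\def\La{\Lambda}
\def\mcp{\mathcal P}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\title{On axes of phase-lock areas in the model of overdamped Josephson effect and an orientation-reversing symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The overdamped Josephson junction is modeled by a differential equation on the two-torus with a fixed frequency $\omega$ and two parameters $(B,A)$. The {\it phase-lock area} $L_r$, $r\in\zz$, is the set of parameters with rotation number $r$, and its {\it axis} is the line $\{B=r\omega\}$. In 2018 A.A.Glutsyuk proved that for $r\neq0$ the area $L_r$ contains the whole ray of its axis above the highest {\it simple intersection}, that is, the highest boundary point on the axis that is not a constriction. His proof uses Stokes matrices, several earlier theorems on double confluent Heun equations, and the Bessel asymptotics of the boundaries. We give a short self-contained proof that uses none of these. Along the ray the monodromy commutes with a real operator of negative determinant, and so it has real eigenvectors. A further page shows that the ray is the entire intersection of $L_r$ with the upper semiaxis, which is Glutsyuk's Connectivity Conjecture. It also reproves the theorem of Yu.Bibilo and A.A.Glutsyuk that all the constrictions lie on the axes and are positive.
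\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Phase-lock areas and their axes: history and main results}

The overdamped Josephson junction (the RSJ model) is described by the equation
$$\frac{d\phi}{dt}=-\sin\phi+B+A\cos\omega t,\qquad \omega>0,\quad (B,A)\in\rr^2.$$
In the notations
$$\tau=\omega t,\quad \theta=\phi+\frac\pi2,\quad l=\frac B\omega,\quad \mu=\frac A{2\omega},\quad \alpha=\frac1{2\omega}$$
it becomes an equation on the torus $\rr^2/2\pi\zz^2$:
\begin{equation}\label{tor}
\dot\theta=2\alpha\cos\theta+l+2\mu\cos\tau .
\end{equation}
We also allow $\alpha=0$ in (\ref{tor}). The {\it rotation number} is $\rho=\lim_{\tau\to+\infty}\theta(\tau)/\tau$. We need only its textbook properties, see \cite{arn}. It does not depend on the solution, is continuous in $(l,\mu,\alpha)$, and is non-decreasing in $l$. It equals an integer $r$ if and only if $\theta(2\pi)-\theta(0)=2\pi r$ for some solution. The substitutions $(\phi,\tau)\mapsto(\pm\phi,\tau+\pi)$ give
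\begin{equation}\label{sym}
\rho(B,-A)=\rho(B,A)=-\rho(-B,A).
\end{equation}

The level sets $L_r=\{(B,A):\rho(B,A)=r\}$ with non-empty interior are the {\it phase-lock areas}. The following known facts serve only as background.

1) They occur only for $r\in\zz$ (V.M.Buchstaber, O.V.Karpov, S.I.Tertychnyi \cite{bkt}).

2) Each $L_r$ is bounded by two analytic graphs $B=g_{r,\pm}(A)$. These have Bessel asymptotics as $A\to\infty$, and meet infinitely many times (A.Klimenko, O.Romaskevich \cite{RK}).

\begin{definition} (see \cite{g18}) The {\it axis} of $L_r$ is the line $\La_r=\{B=r\omega\}$. A {\it constriction} is a point of $L_r$ with $A\neq0$ at which the two boundary graphs meet; in other words, it is the only point of $L_r$ on its horizontal line. It is {\it positive} if a punctured neighborhood of it in the vertical line lies in the interior of $L_r$. The points of $\partial L_r\cap\La_r$ other than constrictions are called {\it simple intersections}.
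\end{definition}

Our first purpose is a simple proof of the main result of \cite{g18}.

\begin{theorem}[{Glutsyuk \cite[theorem 1.12]{g18}}]\label{ray}
Let $\omega>0$ and $r\in\zz\setminus\{0\}$. Then $L_r$ has simple intersections, none of them is on the $B$-axis, and there is a highest one, $\mcp_r$. The area $L_r$ contains the ray
$$Sr=\{r\omega\}\times[A(\mcp_r),+\infty).$$
\end{theorem}

The proof in \cite{g18} is the only one we know. It studies the Stokes multipliers of a linear system with two irregular singularities, and the transition matrix between its canonical bases at zero and at infinity. This yields a local dichotomy \cite[theorem 1.8]{g18}: each constriction either is positive, or has a punctured vertical neighborhood disjoint from all the phase-lock areas. The argument relies on the descriptions of entire and polynomial solutions of double confluent Heun equations \cite{bt0,bt1,bg2}, and on their mutual exclusion, proved in \cite{bg} via Bessel determinants. The asymptotics from \cite{RK} then give the ray.

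Later Bibilo and Glutsyuk \cite{bibgl} showed that all the constrictions lie on the axes and are positive. They combined the dichotomy with isomonodromic deformations, the Painlev\'e 3 equation and slow-fast methods.

The method of the present paper also gives the next two theorems.

\begin{theorem}\label{conn}
Let $\omega>0$ and $r\in\nn$. Then $\rho(r\omega,A)<r$ for $0\le A<A(\mcp_r)$. Consequently $L_r\cap\La_r\cap\{A\geq0\}=Sr$ for every $r\in\zz\setminus\{0\}$.
\end{theorem}

\begin{theorem}\label{pos}
For every $\omega>0$ and $r\in\zz$, each constriction $(B,A)$ of $L_r$ lies on $\La_r$, is positive, and satisfies $|A|>|B|+1$.
\end{theorem}

Theorem \ref{conn} proves the Connectivity Conjecture \cite[conjecture 1.14]{g18}. This conjecture is listed as open in \cite[subsection 1.7]{g24}, and we know of no earlier proof. The first two statements of Theorem \ref{pos} are the theorem of \cite{bibgl}. They contain the above dichotomy, so both main theorems of \cite{g18} are reproved here.

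\subsection{Plan of the proof and its sources}

We write (\ref{tor}) as the projectivization of a real linear equation in the plane, with monodromy $M$. For integer $l\geq1$ an explicit real operator $K$ commutes with $M$. It degenerates exactly when $\alpha$ is a singular value of a certain two-diagonal matrix depending on $\mu$ (Subsection 2.2). For $\alpha=0$ it is complex antilinear, so it reverses orientation. Hence $\det K<0$ until $\alpha$ reaches the least singular value. Up to that moment $M$ is diagonalizable over $\rr$, and the rotation number cannot leave its initial value $l$. This gives the ray. Its endpoint satisfies $A\le B+1$, whereas a constriction of $L_l$ on $\La_l$ satisfies $A>B+1$ (Subsection 2.3). So the endpoint is a simple intersection.

\begin{remark} Several ingredients come from earlier work, although all of them are proved below. The linearization is well known, see \cite{Foote,bkt}. Buchstaber and Tertychnyi found that $l$-fold differentiation relates the Heun equations with parameters $-l$ and $l$ \cite[lemma 3]{bt1}, and described the polynomial solutions by a finite determinant \cite{bt0}. Lemmas \ref{lK} and \ref{lker} are real versions of these two facts. The operator $K$ is a real counterpart of one of their automorphisms \cite{bt3}, which is, up to a factor, a square root of the monodromy \cite{tsq,tsym}. Statement 1) of Lemma \ref{lscal}, and the use of the argument principle in its proof, are due to Glutsyuk, Kleptsyn, Filimonov and Schurov \cite{4}. To our knowledge, the new points are the use of the sign of $\det K$, the monotonicity of the least singular value, and the inequality $A>B+1$.
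\end{remark}

\begin{convention} By (\ref{sym}) it suffices to consider $l,\mu\geq0$, and then $\rho\geq0$. Throughout the paper
$$m=\frac l2,\qquad z=e^{i\tau},\qquad D=-i\frac d{d\tau}=z\frac d{dz}.$$
Thus $\overline{D\chi}=-D\bar\chi$, and the inequality $A>B+1$ reads $\mu>\alpha+m$.
\end{convention}

\section{Linearization. A symmetry of the solution space and scalar monodromy}

\subsection{Preliminaries: a real linear equation}

Let $V_l$ be the space of solutions $\chi:\rr\to\cc$ of the $\rr$-linear equation
\begin{equation}\label{lin}
(D-m-\mu z)\chi=\alpha\bar\chi .
\end{equation}
It is a real plane, which we identify with $\cc$ by $\chi\mapsto\chi(0)$. The space $V_{-l}$ is defined in the same way, with $m$ replaced by $-m$. A non-zero solution of (\ref{lin}) vanishes nowhere, and
$$\frac d{d\tau}\arg\chi=\re\frac{D\chi}{\chi}=m+\mu\cos\tau+\alpha\cos(2\arg\chi).$$
Hence the solutions of (\ref{tor}) are exactly the functions $\theta=2\arg\chi$.

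The {\it monodromy} is the operator $M:V_l\to V_l$, $(M\chi)(\tau)=\chi(\tau+2\pi)$. Written as a real system, (\ref{lin}) has trace $-2\mu\sin\tau$, so $\det M=1$ by Liouville's formula. The relation $\theta=2\arg\chi$ shows that
\begin{equation}\label{int}
\rho\in\zz\quad\text{if and only if}\quad M\text{ has a real eigenvalue.}
\end{equation}
In this case the eigenvalues have sign $(-1)^\rho$, and $M$ is {\it hyperbolic} (distinct eigenvalues), {\it parabolic} (a Jordan cell), or {\it scalar}.

\subsection{An operator commuting with the monodromy}

In this subsection $l\in\zz_{\geq0}$. Set
$$(T\chi)(\tau)=ie^{2\mu\cos\tau}\,\overline{\chi(\tau+\pi)},\qquad R=i^lp(D),\qquad p(x)=\prod_{j=0}^{l-1}(x+m-j).$$

\begin{lemma}\label{lK}
The map $T$ is an isomorphism $V_l\to V_{-l}$, and $R$ sends $V_{-l}$ to $V_l$. The $\rr$-linear operator
$$K=RT:V_l\to V_l$$
commutes with $M$ and depends continuously on $(\alpha,\mu)$.
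\end{lemma}

\begin{proof}
Let $\chi\in V_l$ and $\xi(\tau)=\overline{\chi(\tau+\pi)}$. Conjugating and shifting (\ref{lin}), we get $(D+m-\mu z^{-1})\xi=-\alpha\bar\xi$. The real function $w=e^{2\mu\cos\tau}$ satisfies $Dw=\mu(z-z^{-1})w$. Therefore
$$(D+m-\mu z)(iw\xi)=-i\alpha w\bar\xi=\alpha\,\overline{iw\xi},$$
that is, $T\chi\in V_{-l}$. Clearly $T$ is injective, so it is an isomorphism.

The definition of $p$ gives
$$(x+m)p(x-1)=(x-m)p(x),\qquad p(-x)=(-1)^lp(x-1).$$
By the second identity, $\overline{R\chi}=i^lp(D-1)\bar\chi$. Note also that $p(D-1)(z\chi)=z\,p(D)\chi$. Now let $\chi\in V_{-l}$, and apply $i^lp(D-1)$ to the equation $(D+m)\chi-\mu z\chi=\alpha\bar\chi$. The result is
$$(D-m)R\chi-\mu zR\chi=\alpha\,\overline{R\chi},$$
that is, $R\chi\in V_l$.

Both $T$ and $R$ commute with the shift by $2\pi$. Solutions and their derivatives depend continuously on the parameters, and hence so does $K$.
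\end{proof}

For $l=0$ the operator $K=T$ is always invertible. For $l\geq1$ let $N$ be the $l\times l$ matrix, with indices $0,\dots,l-1$, whose only non-zero entries are
$$N_{k-1,k}=\sqrt{k(l-k)},\qquad k=1,\dots,l-1.$$
Let $\sigma_1(\mu)\le\dots\le\sigma_l(\mu)$ be the singular values of $\mu-N$. They are continuous in $\mu$.

\begin{lemma}\label{lker}
Let $l\geq1$ and $\alpha,\mu\geq0$. The operator $K$ is degenerate if and only if $\alpha=\sigma_j(\mu)$ for some $j$. In this case $(-1)^l$ is an eigenvalue of $M$.
\end{lemma}

\begin{proof}
The roots of $p$ are the numbers $k-m$, $k=0,\dots,l-1$. So $K$ is degenerate if and only if $V_{-l}$ contains a non-zero function
$$\chi=\sum_{k=0}^{l-1}c_ke^{i(k-m)\tau}.$$
Then $T^{-1}\chi$ is an eigenvector of $M$ with eigenvalue $(-1)^l$. The condition $\chi\in V_{-l}$ means that
$$kc_k-\mu c_{k-1}=\alpha\bar c_{l-k},\qquad k=1,\dots,l;\quad c_l=0.$$
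The substitution $c_k=\binom{l-1}k^{1/2}x_k$ turns this into
$$\sqrt{k(l-k)}\,x_k-\mu x_{k-1}=\alpha\bar x_{l-k},$$
that is, $Gx=\alpha\bar x$, where $G$ is the matrix $N-\mu$ with its rows in reverse order. The matrix $G$ is real and symmetric: $G_{jk}$ equals $\sqrt{jk}$ for $j+k=l$, equals $-\mu$ for $j+k=l-1$, and vanishes otherwise. The equation splits as
$$G\re x=\alpha\re x,\qquad G\im x=-\alpha\im x.$$
So a non-zero solution exists exactly when $\alpha$ is the modulus of an eigenvalue of $G$. These moduli are the singular values of $G$, which are those of $\mu-N$.
\end{proof}

\begin{proposition}\label{psig}
For $l\geq1$ the function $\sigma_1$ is an increasing homeomorphism of $[0,+\infty)$, and $\sigma_1(\mu)\geq\mu-m$.
\end{proposition}

\begin{proof}
The inequality holds because $\|N\|=\max_k\sqrt{k(l-k)}\le m$. Since $N^l=0$, we have $\sigma_1(0)=0$, and for $\mu>0$
$$\frac{\mu}{\sigma_1(\mu)}=\|\mu(\mu-N)^{-1}\|=\Big\|\sum_{k=0}^{l-1}\mu^{-k}N^k\Big\|.$$
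The entries of the last matrix are non-negative and non-increasing in $\mu$, so its norm is non-increasing. Hence $\sigma_1$ is strictly increasing.
\end{proof}

\subsection{An inequality for scalar monodromy}

In the next lemma $l$ is not assumed to be an integer.

\begin{lemma}\label{lscal}
Let $l\geq0$ and $\alpha,\mu>0$, and let $M$ be scalar. Then

1) $l\in\zz$ and $\rho\geq l$;

2) if $\rho=l$, then $\mu>\alpha+m$.
\end{lemma}

\begin{proof}
Consider the complexification of (\ref{lin}):
\begin{equation}\label{cpl}
(D-m-\mu z)u=\alpha v,\qquad (D+m+\mu z^{-1})v=-\alpha u.
\end{equation}
Its solutions are entire functions of $\tau$. They form a two-dimensional complex space, spanned by the pairs $(\chi,\bar\chi)$ with $\chi\in V_l$. For every solution $(u,v)$ one has $u+\bar v\in V_l$.

\smallskip
{\bf Claim 1.} {\it One has $l\in\zz$, and (\ref{cpl}) has a solution $(u,v)=e^{im\tau}(f(z),g(z))$, where $f$ and $g$ are entire, $f(0)\neq0$ and $g(0)=0$.}
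\smallskip

Since $M=(-1)^\rho$, every solution is a Fourier series $\sum(u_n,v_n)e^{in\tau}$ over $n\in\frac\rho2+\zz$. Its coefficients are bounded and satisfy
\begin{equation}\label{rec}
(n-m)u_n=\mu u_{n-1}+\alpha v_n,\qquad (n+m)v_n=-\mu v_{n+1}-\alpha u_n.
\end{equation}
Fix an index $k<-(m+\mu+\alpha)$. Take a non-zero solution with $v_{k+1}=0$, which is one linear condition. Let $s=\sup_{n\le k}\max(|u_n|,|v_n|)$. Relations (\ref{rec}) give $(|k|-m)s\le(\mu+\alpha)s$, so $s=0$. Thus there is a least index $n$ with $(u_n,v_n)\neq0$. The second relation at $n-1$ gives $v_n=0$. Then the first relation at $n$ gives $n=m$. In particular $l=2n\in\zz$, and Claim 1 follows.

\smallskip
{\bf Claim 2.} {\it On the unit circle $|g|<|f|$, and $\rho=l+2Z(f)$, where $Z$ denotes the number of zeros in the unit disk.}
\smallskip

For $|\zeta|=1$ the function $\zeta u+\overline{\zeta v}\in V_l$ is non-zero, since its coefficient at $e^{im\tau}$ is $\zeta f(0)$. So it vanishes nowhere. As $\zeta$ is arbitrary, $|u|\neq|v|$ for all real $\tau$. Over a period, the argument of $u+\bar v$ increases by $\pi\rho$, and hence so does the argument of the summand of larger modulus. If $|v|>|u|$, the argument principle gives $\rho=-l-2Z(g)<0$, which is impossible. So $|u|>|v|$ and $\rho=l+2Z(f)$. This proves Claim 2 and statement 1).

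\smallskip
Now let $\rho=l$. By Claim 2, the function $\Phi=g/f$ is holomorphic near the closed unit disk, and $|\Phi|<1$ on that disk. By (\ref{cpl}),
\begin{equation}\label{ric}
z\Phi'=-\big(l+\mu(z+z^{-1})\big)\Phi-\alpha(1+\Phi^2).
\end{equation}
Since $\Phi(0)=0$ and $\alpha\neq0$, the function $\Phi$ is non-constant, and hence open. Let $y=\Phi(z_0)$ be the largest {\it real} value that it takes on the closed disk. Then $0<y<1$ and $|z_0|=1$. The number $d=z_0\Phi'(z_0)$ is real, by (\ref{ric}). If $d<0$, then for small $\varepsilon>0$ the value $y+\varepsilon$ is taken at a point $z_0(1+\varepsilon/d+O(\varepsilon^2))$ inside the disk, contrary to the choice of $y$. Therefore, by (\ref{ric}),
$$0\le d\le(2\mu-l)y-\alpha(1+y^2)<(2\mu-l-2\alpha)y.$$
This proves statement 2).
\end{proof}

\section{Rotation number and type of monodromy. Proof of Theorems \ref{ray}, \ref{conn} and \ref{pos}}

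\subsection{Monodromy and phase-lock areas}

The next proposition is standard, cf.\ \cite[proposition 2.2]{4} and \cite[subsection 3.1]{g18}.

\begin{proposition}\label{ptype}
Let $r\in\zz$, $(B,A)\in L_r$ and $A\neq0$. This point is interior to $L_r$ if $M$ is hyperbolic. It is a constriction if $M$ is scalar. It is a boundary point and not a constriction if $M$ is parabolic.
\end{proposition}

\begin{proof}
Consider $\delta=\theta(2\pi)-\theta(0)-2\pi r$ as a function of $\theta(0)\in\rr/2\pi\zz$. It increases strictly with $B$, and $L_r$ is the set of parameters for which it has a zero. At a point of $L_r$ its zeros correspond to the eigenlines of $M$. If $M$ is hyperbolic, the zeros are simple and persist under perturbation. If $M$ is scalar, then $\delta\equiv0$, and any change of $B$ removes all the zeros. If $M$ is parabolic, then $\delta$ has exactly one zero on the circle, and so does not change sign. A small change of $B$ in one direction removes the zero, and in the other direction makes $\delta$ change sign.
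\end{proof}

For $\mu=0$ equation (\ref{tor}) is autonomous, and direct integration gives
\begin{equation}\label{aut}
\rho|_{\mu=0}=\sqrt{\max(l^2-4\alpha^2,0)}<l\qquad\text{whenever } l,\alpha>0.
\end{equation}

\subsection{The ray. Proof of Theorem \ref{ray}}

For $l=0$ we set $\sigma_1\equiv+\infty$.

\begin{lemma}[key lemma]\label{lkey}
Let $l\in\zz_{\geq0}$, $\mu>0$ and $0\le\alpha<\sigma_1(\mu)$. Then $\rho=l$, and $M$ is hyperbolic or scalar.
\end{lemma}

\begin{proof}
Fix $\mu$, and let $\alpha$ run over the interval $[0,\sigma_1(\mu))$. There $K$ is invertible, by Lemma \ref{lker} (or because $K=T$, if $l=0$). For $\alpha=0$ equation (\ref{lin}) is $\cc$-linear, and $K(i\chi)=-iK\chi$. So $K$ reverses the orientation of $V_l=\cc$. By continuity, $\det K<0$ on the whole interval.

A real $2\times2$ matrix with negative determinant has two distinct real eigenvalues. Since $M$ commutes with $K$, it preserves both eigenlines of $K$. Thus $M$ is hyperbolic or scalar, and $\rho\in\zz$ by (\ref{int}). Being continuous, $\rho$ is constant on the interval. For $\alpha=0$ it equals $l$.
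\end{proof}

\begin{proof}[Proof of Theorem \ref{ray}]
By symmetry we may take $r=l\in\nn$. Let $\alpha=\frac1{2\omega}$. By Proposition \ref{psig} there is a unique $\mu_l$ with
\begin{equation}\label{mul}
\sigma_1(\mu_l)=\alpha,\qquad\text{and}\qquad 0<\mu_l\le\alpha+m.
\end{equation}
Let $P=(l\omega,2\omega\mu_l)\in\La_l$. For $\mu>\mu_l$ one has $\alpha<\sigma_1(\mu)$. By Lemma \ref{lkey} and Proposition \ref{ptype}, all the points of $\La_l$ above $P$ lie in $L_l$, and none of them is a simple intersection. Since $L_l$ is closed, it also contains $P$.

At $P$ the monodromy has the eigenvalue $(-1)^l$, by Lemma \ref{lker}, so it is not hyperbolic. It is not scalar, by Lemma \ref{lscal} and the inequality in (\ref{mul}). Hence it is parabolic, and $P$ is a simple intersection. It is the highest one, so $P=\mcp_r$ and $Sr\subset L_r$. Finally, $(l\omega,0)\notin L_l$ by (\ref{aut}), so no simple intersection lies on the $B$-axis.
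\end{proof}

\subsection{The rest of the axis. Proof of Theorems \ref{conn} and \ref{pos}}

\begin{proposition}\label{ppar}
If $\rho=l\in\nn$ and $M$ is parabolic, then $K$ is degenerate.
\end{proposition}

\begin{proof}
The solutions with $M\chi=(-1)^l\chi$ form a real line, spanned by a function $\chi=\sum_{n\in m+\zz}\chi_ne^{in\tau}$. The involution $\chi(\tau)\mapsto\overline{\chi(-\tau)}$ preserves equation (\ref{lin}) and this line, and it conjugates the Fourier coefficients. So the $\chi_n$ are either all real or all imaginary. Now
$$K\chi=i\,p(D)\Big(e^{2\mu\cos\tau}\sum_n(-1)^{m-n}\,\overline{\chi_n}\,e^{-in\tau}\Big).$$
The polynomial $p$ and the Fourier coefficients of $e^{2\mu\cos\tau}$ are real. Hence the coefficients of $K\chi$ are all imaginary in the first case, and all real in the second. But $K\chi$ is a real multiple of $\chi$, since $K$ commutes with $M$. So $K\chi=0$.
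\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
Fix $l=r\in\nn$ and $\alpha=\frac1{2\omega}$. Let $\mu_*$ be the least $\mu\geq0$ with $\rho\geq l$. By (\ref{aut}) and the proof of Theorem \ref{ray}, $0<\mu_*\le\mu_l$. We have to show that $\mu_*=\mu_l$.

The point of $\La_l$ with $\mu=\mu_*$ lies in $\partial L_l$, so $M$ is not hyperbolic there. It is not scalar, by Lemma \ref{lscal}, since $\mu_*\le\alpha+m$. Thus it is parabolic. By Proposition \ref{ppar} and Lemma \ref{lker}, $\alpha=\sigma_j(\mu_*)$ for some $j$.

Keep $l$ fixed, and move the parameters $(\alpha,\mu)$ along the curve $(\sigma_j(\mu),\mu)$, $0\le\mu\le\mu_*$. On this curve $\rho\in\zz$, by Lemma \ref{lker} and (\ref{int}). Hence $\rho\equiv l$ on it. At $\mu=0$ this forces $\sigma_j(0)=0$, by (\ref{aut}). Since $N$ has rank $l-1$, we get $j=1$, and so $\mu_*=\mu_l$. The statement for negative $r$ follows from (\ref{sym}).
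\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Let $(B,A)$ be a constriction of $L_r$ with $B\geq0$ and $A>0$. Its monodromy is scalar, by Proposition \ref{ptype}. So $l\in\zz$ and $r\geq l$, by Lemma \ref{lscal}. On the other hand, $\rho\le l$ on $\La_l$: for $l\geq1$ by Theorems \ref{ray} and \ref{conn}, and for $l=0$ by (\ref{sym}). Hence $r=l$, and Lemma \ref{lscal} gives $\mu>\alpha+m$, that is, $A>B+1$.

In particular, $\alpha<\sigma_1(\mu)$ at the constriction and at the nearby points of $\La_l$, by Proposition \ref{psig}. By Lemma \ref{lkey} these points lie in $L_l$, and their monodromy is hyperbolic or equal to $(-1)^l$. Along $\La_l$ the matrix $M$ is analytic in $\mu$. It is not identically scalar: it is parabolic at $\mcp_l$ if $l\geq1$, and hyperbolic at $\mu=0$ if $l=0$. So the points with $M=(-1)^l$ are isolated. By Proposition \ref{ptype}, the constriction is positive.
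\end{proof}

\section{Further conjectures and remarks}

\begin{corollary}
Let $\omega>0$ and $r\in\nn$.

1) The area $L_r$ has exactly one simple intersection with $A>0$.

2) The segment between any two constrictions of $L_r$ with $A>0$ lies in $L_r$.

3) One has $B>(r-1)\omega$ on $L_r$.
\end{corollary}

\begin{proof}
Statement 1) follows from Theorem \ref{conn}. By Theorems \ref{conn} and \ref{pos}, the constrictions with $A>0$ lie on the ray $Sr\subset L_r$, which gives 2). Statement 3) holds because $\rho\le r-1$ on $\La_{r-1}$ and $\rho$ is non-decreasing in $B$.
\end{proof}

These statements are conjectures 1.10, 1.6 and 1.7 of \cite{g18}, respectively. For $\omega$ small enough, depending on $r$, the first one was proved in \cite{gn}.

\begin{remark}
Formula (\ref{mul}) locates the point $\mcp_r$. For $l=1$ one has $\sigma_1(\mu)=\mu$, and for $l=2$ one has $\sigma_1(\mu)=\sqrt{\mu^2+1/4}-1/2$. Thus
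$$\mcp_1=(\omega,1),\qquad \mcp_2=(2\omega,\sqrt{1+2\omega}),$$
in agreement with the explicit solutions listed in \cite{t26}.
\end{remark}

\begin{remark}
The constant $1$ in Theorem \ref{pos} cannot be replaced by a larger constant independent of $\omega$. Indeed, it is shown in \cite{g26} that for fixed $r\geq0$ and $\omega\to0$ the area $L_r$ has a constriction with $A=B+1+\omega+o(\omega)$.
\end{remark}

\end{document}
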